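\documentclass[11pt]{article}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newcommand{\DKm}{\mathrm{DKm}}
\newcommand{\Sub}{\mathrm{Sub}}
\newcommand{\Kcal}{\mathcal{K}}
\newcommand{\Prove}{\mathit{Prove}}
\newcommand{\Search}{\mathit{Search}}
\newcommand{\odia}[1]{{\langle #1\rangle}}
\newcommand{\obox}[1]{{[#1]}}
\newcommand{\trans}[1]{\xrightarrow{#1}}
\newcommand{\thmhead}[2]{\medskip\noindent{\bf #1~\ref{#2}.}}

\title{Regular Grammar Logics in Nested Sequent Calculus:\\
Termination by Pruning}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

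\begin{abstract}
Grammar logics are multi-modal logics whose axioms are read off from the
rules of a grammar. The main theorem of Tiu, Ianovski and Gor\'e on these
logics states that a nested sequent search procedure, defined for all
context-free grammars with converse, terminates whenever the grammar is
regular, although it is never given an automaton. We show that, for the
procedure exactly as printed, this is false: it runs forever on a formula
of transitive tense logic. One change repairs it, namely allowing the loop
check to ignore part of the sequent. For the repaired procedure we prove
the whole theorem by a single pigeonhole argument on residual languages,
with no auxiliary calculus, no second procedure and no cut-elimination.
The proof covers every order of rule applications and gives an explicit
bound on the depth of the search.
\end{abstract}

\section{Introduction}

In a context-free grammar logic, each production rule of the form on the
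left below contributes the modal axiom on the right:
\[
a\to b_1\cdots b_r
\qquad\qquad\qquad
\obox{a}A\supset\obox{b_1}\cdots\obox{b_r}A .
\]
In the presence of converse, each letter $a$ has a partner $\bar a$ that
denotes the inverse relation. The logic is called regular when the strings
derivable from any one letter form a regular language. This is a condition
on the languages, and need not be evident from the shape of the rules.

These logics go back to Fari\~nas del Cerro and Penttonen~\cite{CP88}.
Baldoni, Giordano and Martelli~\cite{BGM98} proved that the context-free
case is undecidable. Demri and de Nivelle~\cite{DN05} decided the regular
case with converse by a translation into the guarded fragment. Tableau
procedures for regular grammar logics, and for related description logics,
are due to Horrocks and Sattler~\cite{HS04}, Gor\'e and
Nguyen~\cite{GN05}, and Nguyen and Sza{\l}as~\cite{NS11}. All of these
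procedures work with finite automata for the grammar. Kikot, Shapirovsky
and Zolin~\cite{KSZ14} proved that regular grammar logics with converse
admit filtration. By Harrop's argument~\cite{Har58}, their result lets one
decide such a logic without an automaton, by blindly enumerating proofs
and finite models. It does not by itself show that a loop-checked proof
search stops.

That is the subject of Tiu, Ianovski and Gor\'e~\cite{TIG12}. They
define a calculus $\DKm(S)$ of nested sequents~\cite{Kas94,Bru09}, and a
search procedure $\Prove$ that consults only the grammar $S$. Their main
result, in Section~6.2 of~\cite{TIG12}, is that $\Prove$ semi-decides
$\DKm(S)$ for context-free $S$ and decides it for regular $S$. The proof
introduces a second calculus, whose formulae carry automaton states, and
shows it equivalent to $\DKm(S)$. It then gives a second procedure for
that calculus, argues that this procedure is correct and terminating, and
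simulates it inside $\Prove$. The link between $\DKm(S)$ and validity is
made through a Hilbert system, a shallow calculus, cut-elimination and a
series of admissibility lemmas.

We give a direct proof that uses none of these steps. The statement must
first be corrected. The loop check of $\Prove$ compares only the
\emph{leaves} of a sequent with their ancestors, and in the presence of
converse a leaf may differ from all its ancestors at every stage. We show
in Section~\ref{sec:original} that $\Prove$ can therefore fail to
terminate for a regular grammar.\footnote{All statements about
\cite{TIG12} refer to its arXiv version of April 2012.} The repair is to
apply the same check to the initial subtrees, or \emph{prunings}, of the
sequent. The calculus, the notion of a stable sequent and the input of the
procedure stay as they were.

After fixing notation in Sections~\ref{sec:logic} and~\ref{sec:dkm}, we
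state in Section~\ref{sec:regular} the one lemma that uses regularity:
a sequent that has been expanded deeply enough has a stable pruning.
Termination follows at once in Section~\ref{sec:pruning}. There we also
show that the procedure semi-decides both provability and validity for
every context-free grammar. The appendix has complete proofs; the only
outside result they need is K\"onig's lemma.

Several ideas are borrowed. The calculus, stability, iterative deepening
and the countermodel construction are from~\cite{TIG12}. Discarding
everything beyond a repeated node is the dynamic blocking used for inverse
roles by Horrocks and Sattler~\cite{HS99}. The pairs $(K,A)$ of
Section~\ref{sec:regular} play the role of the state-labelled formulae
of~\cite{HS04,GN05,TIG12}, with residuals~\cite{Ner58} as states, and our
induction along a path has a counterpart in~\cite{TIG12}. The
simplification is that these pairs are \emph{defined} from a finished
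sequent, so that no calculus or procedure has to compute them.

\section{Grammar logics}
\label{sec:logic}

Fix a finite alphabet $\Sigma$ whose letters come in pairs $a,\bar a$,
with $\bar{\bar a}=a$. For a string $u=a_1\cdots a_r$ put
$\bar u=\bar a_r\cdots\bar a_1$. The empty string is $\epsilon$.
Formulae are taken in negation normal form:
\[
A ::= p \mid \neg p \mid A\lor A \mid A\land A \mid \obox{a}A \mid \odia{a}A .
\]
The set of subformulae of $F$ is $\Sub(F)$.

Throughout, $S$ is a finite \emph{closed context-free semi-Thue system}:
a finite set of rules $a\to u$, with $a\in\Sigma$ and $u\in\Sigma^*$, that
contains $\bar a\to\bar u$ whenever it contains $a\to u$. Let $L_a$ be the
set of strings obtained from $a$ in zero or more rewriting steps. The
system is \emph{regular} if every $L_a$ is regular. Directly from the
definitions we have:
\begin{itemize}
\item[(L1)] $a\in L_a$;
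\item[(L2)] $u\in L_a$ iff $\bar u\in L_{\bar a}$;
\item[(L3)] $L_{b_1}\cdots L_{b_r}\subseteq L_a$ for each rule
  $a\to b_1\cdots b_r$, the empty product being $\{\epsilon\}$.
\end{itemize}

Given relations $(R_a)_{a\in\Sigma}$ on a set, write $R_u$ for their
composition along $u$, with $R_\epsilon$ the identity. The relations
\emph{satisfy} $S$ if $R_u\subseteq R_a$ for each rule $a\to u$. In that
case, induction on the number of rewriting steps gives
\begin{itemize}
\item[(L4)] $R_u\subseteq R_a$ for every $u\in L_a$.
\end{itemize}

\begin{definition}
An \emph{$S$-model} is a Kripke model $\langle W,(R_a)_{a\in\Sigma},V\rangle$
whose relations satisfy $S$ and in which each $R_{\bar a}$ is the inverse
of $R_a$. Truth is defined as usual, with $\obox{a}$ and $\odia{a}$
interpreted by $R_a$. A formula is \emph{$S$-valid} if it is true at every
world of every $S$-model.
\end{definition}

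\section{The deep inference calculus}
\label{sec:dkm}

It is convenient to treat sequents and their foldings as objects of one
kind. A \emph{graph} $G$ has a non-empty set of nodes, a set $G|x$ of
formulae at each node $x$, and labelled edges such that $x\trans{a}y$ iff
$y\trans{\bar a}x$. We write $x\trans{u}y$ if some path from $x$ to $y$
spells the string $u$. Paths may be empty and may revisit nodes.

A \emph{nested sequent} is a finite rooted tree with a set of formulae at
each node, in which each node $y$ other than the root is an
\emph{$a$-child} of its parent $x$ for one letter $a$. We view it as a
graph with edges $x\trans{a}y$ and $y\trans{\bar a}x$. The \emph{height}
of a node is its distance from the root. A node is \emph{internal} if it
has a child, and a \emph{leaf} otherwise. Ancestors and descendants are
always proper. The one-node sequent containing just $F$ is written $\{F\}$.

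\begin{figure}[t]
\centering
\begin{tabular}{lll}
Rule & Condition on the conclusion $\Gamma$ & Premises \\ \hline
$\mathit{id}$ & $p,\neg p\in\Gamma|x$ & none \\
$\lor$ & $A\lor B\in\Gamma|x$ & $\Gamma$ with $A$ and $B$ added to $x$ \\
$\land$ & $A\land B\in\Gamma|x$ &
  $\Gamma$ with $A$ added to $x$; $\Gamma$ with $B$ added to $x$ \\
$\obox{a}$ & $\obox{a}A\in\Gamma|x$ &
  $\Gamma$ with a new $a$-child of $x$ containing just $A$ \\
$p_S$ & $\odia{a}A\in\Gamma|x$, $x\trans{u}y$, $u\in L_a$ &
  $\Gamma$ with $A$ added to $y$
\end{tabular}
\caption{The rules of $\DKm(S)$.}
\label{fig:dkm}
\end{figure}

Figure~\ref{fig:dkm} shows the calculus $\DKm(S)$. A formula $F$ is
\emph{provable} if $\{F\}$ has a derivation. The presentation
in~\cite{TIG12} has two further diamond rules, which by (L1) are instances
of $p_S$. It also uses multisets, which makes no difference, since no rule
deletes a formula or counts its copies.

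\begin{lemma}
\label{lm:sound}
Every formula provable in $\DKm(S)$ is $S$-valid.
\end{lemma}

\begin{definition}[Saturation, propagation and realisation]
A graph $G$ is \emph{saturated} if, at every node $x$:
\begin{enumerate}
\item there is no $p$ with $p,\neg p\in G|x$;
\item $A\lor B\in G|x$ implies $A\in G|x$ and $B\in G|x$;
\item $A\land B\in G|x$ implies $A\in G|x$ or $B\in G|x$.
\end{enumerate}
It is \emph{propagated} if $\odia{a}A\in G|x$, $x\trans{u}y$ and
$u\in L_a$ together imply $A\in G|y$. It is a \emph{Hintikka graph} if it
is saturated and propagated, and for each $\obox{a}A\in G|x$ there is an
edge $x\trans{a}y$ with $A\in G|y$. A node $x$ of a sequent $\Gamma$ is
\emph{realised} if, for each $\obox{a}A\in\Gamma|x$, some $a$-child of $x$
contains $A$.
\end{definition}

\begin{lemma}
\label{lm:model}
For every Hintikka graph $G$, finite or infinite, there is an $S$-model
on the nodes of $G$ in which each formula of $G|x$ is false at $x$.
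\end{lemma}

Finite Hintikka graphs are obtained from sequents by tying leaves back to
their ancestors.

\begin{definition}[Stability]
A \emph{loop function} on a sequent $\Delta$ is a map $\lambda$ that sends
each unrealised leaf to an ancestor containing the same formulae, and fixes
all other nodes. The graph $\Delta/\lambda$ has the nodes $\lambda(x)$,
with their formulae, and an edge $\lambda(x)\trans{a}\lambda(y)$ for each
edge $x\trans{a}y$ of $\Delta$. The sequent $\Delta$ is \emph{stable} if it
is saturated, its internal nodes are realised, and $\Delta/\lambda$ is
propagated for some loop function $\lambda$.
\end{definition}

For such a $\lambda$, the graph $\Delta/\lambda$ is a finite Hintikka graph
containing the root of $\Delta$. Indeed, each of its nodes is realised in
$\Delta$, and a witnessing child $y$ can be replaced by $\lambda(y)$.

Our stability is the $S$-stability of~\cite{TIG12}, whose two additional
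clauses are redundant. The first is that $\Delta$ itself be propagated.
This holds because $\lambda$ preserves paths and formulae. The second is
that no node contain a compound formula together with its negation. This
holds by Lemma~\ref{lm:model} applied to $\Delta/\lambda$.

\begin{definition}[Pruning]
A \emph{pruning} of a sequent $\Gamma$ is its restriction to a set of nodes
that contains the root and is closed under taking parents. The remaining
nodes keep all their formulae.
\end{definition}

\section{Regular grammar logics}
\label{sec:regular}

The \emph{residual} of a language $K$ by a string $u$ is
$u^{-1}K=\{v\mid uv\in K\}$. A regular language has finitely many
residuals, since $u^{-1}K$ depends only on the state that a deterministic
automaton for $K$ reaches on $u$.

Fix a formula $F$, and suppose that $L_a$ is regular whenever $\odia{a}$
occurs in $F$. Let $\Kcal$ be the finite set of all residuals of these
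languages, and put
\[
n=|\Sub(F)|,\qquad m=|\Kcal|,\qquad N=2^{n(m+1)} .
\]
Note that $K\in\Kcal$ implies $b^{-1}K\in\Kcal$ for each letter $b$.

\begin{definition}[Profile]
Let $\Gamma$ be a sequent whose formulae lie in $\Sub(F)$. The
\emph{profile} of a node $x$ is the pair $(\Gamma|x,\,T(x))$, where
\[
T(x)=\{(K,A)\in\Kcal\times\Sub(F) \mid
A\in\Gamma|z \text{ whenever } x\trans{v}z \text{ in } \Gamma
\text{ with } v\in K\}.
\]
\end{definition}

There are at most $2^n\cdot 2^{mn}=N$ profiles. Profiles turn propagation,
which concerns arbitrarily long paths, into a condition on single edges.
Such a condition survives when nodes with the same profile are identified.
So we may cut each branch at its first repeated profile and loop back.

\begin{lemma}
\label{lm:prune}
Let $\Gamma$ be a saturated and propagated sequent whose formulae lie in
$\Sub(F)$. If every node of height less than $N$ is realised, then $\Gamma$
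has a stable pruning.
\end{lemma}

\section{Decision procedures}
\label{sec:proc}

A \emph{$k$-defect} of a sequent is a failure of clause (ii) or (iii) of
saturation, a failure of propagation, or a formula $\obox{a}A$ at a node
of height at most $k$ that has no $a$-child containing $A$. Each defect
determines an instance of $\lor$, $\land$, $p_S$ or $\obox{a}$ whose
premises no longer have that defect. Figure~\ref{fig:search} gives our
procedure $\Prove^*$. A \emph{run} is an execution with arbitrary choices
in step~(iii), and the call $\Search(S,\{F\},k)$ is its \emph{round $k$}.

\begin{figure}[t]
$\Search(S,\Gamma,k)$
\begin{enumerate}
\item If a node of $\Gamma$ contains both $p$ and $\neg p$, return $\top$.
\item If some pruning of $\Gamma$ is stable, return $\bot$.
\item If $\Gamma$ has a $k$-defect, choose one, and call
  $\Search(S,\Gamma',k)$ for each premise $\Gamma'$ of the corresponding
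  rule. Return $\bot$ if some call returns $\bot$, return $\top$ if all
  calls return $\top$, and otherwise return $\star$.
\item Return $\star$.
\end{enumerate}
$\Prove^*(S,\{F\})$
\begin{enumerate}
\item[] Call $\Search(S,\{F\},k)$ for $k=0,1,2,\dots$, and return the
  first answer other than $\star$.
\end{enumerate}
\caption{Proof search with pruning.}
\label{fig:search}
\end{figure}

\subsection{The procedure without pruning}
\label{sec:original}

The procedure $\Prove$ of~\cite{TIG12} is obtained from
Figure~\ref{fig:search} by testing only $\Gamma$ itself for stability in
step~(ii). It also gives priorities to defects: propositional ones come
first, then propagation, then boxes at internal nodes, then boxes at
leaves. The priorities play no part below.

\begin{proposition}
\label{prop:loop}
Let $S=\{a\to aa,\ \bar a\to\bar a\bar a\}$, a regular system. Let
$B=\obox{a}\odia{\bar a}p$ and $F=B\lor\odia{a}B$. Then no run of
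$\Prove(S,\{F\})$ terminates.
\end{proposition}

The search builds an ever longer chain. Each node receives $p$ from its
child, so that after propagation the leaf is the only node without $p$.
This also locates the gap in~\cite{TIG12}. The termination proof for the
auxiliary procedure there counts sets of formulae, which yields two equal
nodes on a long branch, but the loop check needs one of them to be the
leaf. Letting a node count as its own ancestor is no remedy, as
$\{\obox{a}(p\lor\neg p)\}$ would then be stable.

With pruning the example is harmless. In the saturated and propagated
chain $x_0,x_1,x_2,x_3$, both $x_1$ and $x_2$ carry
$\{\odia{\bar a}p,B,p\}$. Deleting $x_3$ and putting $\lambda(x_2)=x_1$
gives a stable sequent.

\subsection{The procedure with pruning}
\label{sec:pruning}

We first record what a single round achieves. Regularity is not assumed,
and $n$ is again $|\Sub(F)|$.

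\begin{lemma}
\label{lm:round}
Each round of $\Prove^*(S,\{F\})$ is effective, given $S$ and $F$ alone,
and terminates.
\begin{enumerate}
\item If round $k$ returns $\top$, then $F$ is provable in $\DKm(S)$.
\item If it returns $\bot$, then $F$ is false at a world of a finite
  $S$-model.
\item If it returns $\star$, then there is a saturated and propagated
  sequent $\Gamma_k$ that has no stable pruning and in which all nodes of
  height at most $k$ are realised. Its root contains $F$, its formulae lie
  in $\Sub(F)$, and each of its nodes has at most $n$ children.
\end{enumerate}
\end{lemma}

If every round returns $\star$, then K\"onig's lemma assembles the sequents
$\Gamma_k$ into a Hintikka graph. This gives the semi-decision property.

\begin{theorem}
\label{thm:semi}
Let $S$ be any finite closed context-free semi-Thue system. For every
formula $F$ and every run of $\Prove^*(S,\{F\})$, the following are
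equivalent: the run returns $\top$; $F$ is provable in $\DKm(S)$; $F$ is
$S$-valid.
\end{theorem}

In the regular case, Lemma~\ref{lm:prune} rules out the answer $\star$ in
round $N-1$.

\begin{theorem}
\label{thm:term}
Suppose that $L_a$ is regular whenever $\odia{a}$ occurs in $F$. Then every
run of $\Prove^*(S,\{F\})$ terminates, after at most $N=2^{n(m+1)}$ rounds.
\end{theorem}

The procedure never computes $\Kcal$, $N$ or a profile. These occur only in
the proof that its test eventually succeeds. Together with
Lemma~\ref{lm:round}, the two theorems give the main result.

\begin{corollary}
For every finite regular closed semi-Thue system $S$, the procedure
$\Prove^*$ decides provability in $\DKm(S)$, and equivalently $S$-validity,
from the rules of $S$ alone. It finds a derivation of each valid formula
and a finite countermodel of every other formula.
\end{corollary}

\section{Conclusion and future work}

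Once the loop check may prune, nested sequent search decides regular
grammar logics with converse, and the reason is a count of profiles. The
same short argument gives the completeness of $\DKm(S)$ and the finite
model property for regular $S$, both of which were
known~\cite{TIG12,KSZ14}. We have not treated the syntactic
cut-elimination theorem of~\cite{TIG12}, which is a separate result and is
not needed here.

No attempt has been made at efficiency. The sequents may have exponential
height, and step~(ii) ranges over all prunings and loop functions. It would
be interesting to know whether a search that sees only the grammar can
match the complexity of the procedures that are given an automaton.

\appendix
\section{Proofs}

\thmhead{Lemma}{lm:sound}
Every formula provable in $\DKm(S)$ is $S$-valid.
\begin{proof}
Say that a map $h$ from the nodes of $\Gamma$ to the worlds of an $S$-model
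\emph{refutes} $\Gamma$ if $R_a(h(x),h(y))$ for each edge $x\trans{a}y$,
and each formula of $\Gamma|x$ is false at $h(x)$. No conclusion of
$\mathit{id}$ can be refuted. For each other rule, a refutation of the
conclusion gives a refutation of some premise. This is immediate for
$\lor$ and $\land$. For $\obox{a}$, send the new child to an
$R_a$-successor of $h(x)$ at which $A$ is false. For $p_S$, the path gives
$R_u(h(x),h(y))$, hence $R_a(h(x),h(y))$ by (L4), so $A$ is false at
$h(y)$. Thus no derivable sequent can be refuted, whereas a world
falsifying $F$ would refute $\{F\}$.
\end{proof}

\thmhead{Lemma}{lm:model}
For every Hintikka graph $G$ there is an $S$-model on the nodes of $G$ in
which each formula of $G|x$ is false at $x$.
\begin{proof}
Put $V(p)=\{x\mid\neg p\in G|x\}$ and
\begin{equation}
\label{eq:R}
R_a=\{(x,y)\mid x\trans{u}y\text{ for some }u\in L_a\}.
\end{equation}
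By (L2), $R_{\bar a}$ is the inverse of $R_a$. By (L3), the relations
satisfy $S$. We prove the claim by induction on formulae. Literals,
disjunctions and conjunctions are handled by saturation. If
$\obox{a}A\in G|x$, there is an edge $x\trans{a}y$ with $A\in G|y$; then
$R_a(x,y)$ by (L1), and $A$ is false at $y$. If $\odia{a}A\in G|x$, then by
propagation every $R_a$-successor of $x$ contains $A$, and so falsifies it.
\end{proof}

\thmhead{Lemma}{lm:prune}
Let $\Gamma$ be a saturated and propagated sequent whose formulae lie in
$\Sub(F)$. If every node of height less than $N$ is realised, then $\Gamma$
has a stable pruning.
\begin{proof}
All profiles are taken in $\Gamma$. Call a node a \emph{repeat} if it has
the same profile as one of its ancestors. Let $\Delta$ be the pruning
obtained by deleting all descendants of repeats. It is saturated, and the
repeats in it are leaves.

If a node of $\Delta$ is not a repeat, then the profiles on the branch from
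the root to that node are pairwise distinct, so its height is less than
$N$. It is therefore realised in $\Gamma$, and also in $\Delta$, since it
keeps all its children. Hence the internal nodes of $\Delta$ are realised,
and every unrealised leaf is a repeat. Let $\lambda$ be a loop function
that sends each unrealised leaf to an ancestor with the same profile.

It remains to show that $\Delta/\lambda$ is propagated. For each edge
$x\trans{b}y$ of $\Gamma$,
\begin{equation}
\label{eq:step}
(K,A)\in T(x)\quad\text{implies}\quad(b^{-1}K,A)\in T(y),
\end{equation}
because a path from $y$ spelling $v\in b^{-1}K$ extends to a path from $x$
spelling $bv\in K$. Since $\lambda$ preserves $T$, implication
\eqref{eq:step} also holds for each edge of $\Delta/\lambda$. Now let
$\odia{a}A\in\Gamma|x$, and let $x\trans{u}y$ in $\Delta/\lambda$ with
$u\in L_a$. As $\Gamma$ is propagated, $(L_a,A)\in T(x)$. Applying
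\eqref{eq:step} along the path gives $(u^{-1}L_a,A)\in T(y)$. But
$\epsilon\in u^{-1}L_a$, so the empty path at $y$ gives $A\in\Gamma|y$.
\end{proof}

\thmhead{Proposition}{prop:loop}
Let $S=\{a\to aa,\ \bar a\to\bar a\bar a\}$, $B=\obox{a}\odia{\bar a}p$ and
$F=B\lor\odia{a}B$. Then no run of $\Prove(S,\{F\})$ terminates.
\begin{proof}
Here $L_a=\{a^j\mid j\ge1\}$ and $L_{\bar a}=\{\bar a^j\mid j\ge1\}$. We
claim that every sequent $\Gamma$ reached is a chain $x_0,\dots,x_d$, with
each $x_{i+1}$ an $a$-child of $x_i$, such that
\[
F\in\Gamma|x_0\subseteq\{F,B,\odia{a}B,p\},\qquad
\odia{\bar a}p\in\Gamma|x_i\subseteq\{\odia{\bar a}p,B,p\}\ \ (i\ge1),
\qquad p\notin\Gamma|x_d .
\]
This is true of $\{F\}$, and is preserved by $\lor$ and by propagating $B$.
Every $\bar a$-edge leads from a child to its parent, so $p$ is propagated
only to internal nodes. The only box formula is $B$, and the internal nodes
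are realised. So the box rule is applied only at $x_d$, where it extends
the chain by a node containing just $\odia{\bar a}p$. This proves the claim.

Since $\neg p$ never occurs, step~(i) never returns $\top$. Suppose that
some $\Gamma$ reached is stable, and hence saturated and propagated. Then
$B,\odia{a}B\in\Gamma|x_0$, so every node contains $B$, and $x_d$ is an
unrealised leaf. For $i<d$ we have $p\in\Gamma|x_i$, because
$\odia{\bar a}p\in\Gamma|x_{i+1}$. So no ancestor of $x_d$ has the same
formulae as $x_d$, and there is no loop function, a contradiction. Thus no
round returns $\top$ or $\bot$.
\end{proof}

\thmhead{Lemma}{lm:round}
Each round is effective and terminates. The answer $\top$ yields a
derivation of $\{F\}$, the answer $\bot$ yields a finite countermodel of
$F$, and the answer $\star$ yields a sequent $\Gamma_k$ as described in
the lemma.
\begin{proof}
On a finite graph, the relations \eqref{eq:R} are the least ones that
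contain the edges and satisfy $S$, by (L1), (L3) and (L4). They can
therefore be computed by closing the edges under the rules of $S$, which
makes propagation decidable. A sequent has finitely many prunings, each
with finitely many loop functions. So all steps are effective.

Every sequent reached in round $k$ has $F$ at its root, has its formulae in
$\Sub(F)$, and has no node of height greater than $k+1$. A box formula is
expanded at most once at a given node, so each node has at most $n$
children. This bounds the size of the sequents. Each recursive call adds a
node or a formula, so the round terminates.

If the answer is $\top$, then all calls returned $\top$, and the tree of
calls is a derivation. If it is $\bot$, then some call returned at
step~(ii), having found a stable $\Delta$ with $F$ at its root; apply
Lemma~\ref{lm:model} to $\Delta/\lambda$. If it is $\star$, then some call
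returned at step~(iv). Its sequent is the required $\Gamma_k$, since none
of steps (i)--(iii) applied to it.
\end{proof}

\thmhead{Theorem}{thm:semi}
For every run of $\Prove^*(S,\{F\})$, the following are equivalent: the run
returns $\top$; $F$ is provable in $\DKm(S)$; $F$ is $S$-valid.
\begin{proof}
The first statement implies the second by Lemma~\ref{lm:round}, and the
second implies the third by Lemma~\ref{lm:sound}. Suppose that the run does
not return $\top$. We show that $F$ is not $S$-valid. If the run returns
$\bot$, this is Lemma~\ref{lm:round}(ii). Otherwise we have a sequent
$\Gamma_k$ for every $k$.

Let $D_j$ be the set of sequents, up to isomorphism, obtained from some
$\Gamma_k$ with $k\ge j$ by deleting the nodes of height greater than $j$.
Each $D_j$ is finite and non-empty, and cutting a member of $D_{j+1}$ at
height $j$ gives a member of $D_j$. By K\"onig's lemma there are
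$\Delta_j\in D_j$ such that each $\Delta_j$ is $\Delta_{j+1}$ cut at height
$j$. Each $\Delta_j$ is saturated and propagated, and its nodes of height
less than $j$ are realised. Every path in the union of the $\Delta_j$ lies
in one of them. The union is therefore a Hintikka graph with $F$ at its
root, and Lemma~\ref{lm:model} applies.
\end{proof}

\thmhead{Theorem}{thm:term}
Suppose that $L_a$ is regular whenever $\odia{a}$ occurs in $F$. Then every
run of $\Prove^*(S,\{F\})$ terminates, after at most $N$ rounds.
\begin{proof}
Each round terminates. If round $N-1$ is reached and returns $\star$, then
the sequent $\Gamma_{N-1}$ of Lemma~\ref{lm:round}(iii) satisfies the
hypotheses of Lemma~\ref{lm:prune} but has no stable pruning, which is
impossible.
\end{proof}

\end{document}
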